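# Large $(k,\ell)$-sum-free sets in $\mathbb F_p^n$: the Hilton–Milner problem in every residue class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k>\ell\ge1$ and $s=k+\ell\ge4$, and let $p\ge53$ be a prime with $p>4s$. For every residue of $p$ modulo $s$, we determine the largest $(k,\ell)$-sum-free subsets of $\mathbb F_p^n$ ($n\ge 2$), and the largest ones not contained in these. This answers the three problems posed by Wei, Zhang and Ge, whose main theorem excludes three residue classes and requires $p>s^2$. The classification can fail when $p=4s-1$. We also prove a structure theorem for all $(k,\ell)$-sum-free sets of density at least $0.9/s+2/p$. The constant $0.9$ improves to $2/3+o(1)$ as $s\to\infty$.

## 1. Introduction

Write $jA$ for the $j$-fold sumset of $A$. A set $A\subseteq\mathbb F_p^n$ is *$(k,\ell)$-sum-free*, or simply *free*, if $kA\cap\ell A=\emptyset$. A free set is *trivial* if it lies in a free set of maximum size. The Hilton–Milner problem asks for the largest nontrivial free sets. Two sets are *isomorphic* if a linear automorphism maps one to the other. Put
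$$s=k+\ell,\qquad q=p^{n-1},\qquad p=sN+r\quad(1\le r\le s-1).$$

### Previous results

For $s=3$ and $p\equiv2\pmod 3$, the Hilton–Milner problem was treated by Reiher and Zotova [11]. For $s\ge4$ the following is known.

* For $n=1$, Bier and Chin [2] found the maximum size of a free set. Plagne [10] showed that the extremal sets are progressions.
* For $r\ge2$ the maximum size is $(N+1)q$ (Hamidoune and Plagne [6]), and the extremal sets are cuboids [13].
* For $r=1$ the maximum was conjectured in [6] to be $Nq$. This is recorded as open in [1, §4.1] and [13].
* Wei, Zhang and Ge [13] proved that nontrivial free sets have size at most $Nq$, and classified the equality cases, when $2\le r\le s-3$ or $(s,r)\in\{(4,3),(5,3)\}$. They assume, among other things, that $N\ge(s+r+2)(1+1/s)s^{1/(s-2)}$. This forces $p>\max(s^2,53)$.

The paper [13] ends with three problems:

1. Find the largest free sets when $r=1$.
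2. For $r=1$, find the pairs $(k,\ell)$ for which a nontrivial set comes within a constant of the maximum size.
3. Solve the Hilton–Milner problem for $r=s-2$ and $r=s-1$.

### New results

Except in Section 7, we assume
$$s\ge4,\qquad p\ge53,\qquad p>4s. \tag{$*$}$$

Write $\mathbb F_p^n=\mathbb F_p\times K$ with $K=\mathbb F_p^{n-1}$. For $c\in\mathbb F_p$, $L<p$ and *layers* $X_0,\dots,X_L\subseteq K$, define
$$\langle c\mid X_0,\dots,X_L\rangle=\bigcup_{i=0}^L\{a+i\}\times X_i,\qquad a=\frac{\ell L-c}{k-\ell}\in\mathbb F_p .$$
Let $K^{[t]}$ stand for $t$ consecutive layers equal to $K$, and set
$$Q(t,j)=\langle -j\mid K^{[t]}\rangle,\qquad W(X,Y)=\langle0\mid X,K^{[N-1]},Y\rangle .$$
The sets $Q(t,j)$ are the *cuboids*. The letter $H$ denotes a subspace of $K$.

**Theorem 1.** *Let $r\ge2$. Every nontrivial free set has size at most $Nq$. Up to isomorphism, the nontrivial free sets of size $Nq$ are exactly the following.*

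* **(I)** $Q(N,j)$, *where $1\le j\le\ell$ or $\ell+r\le j\le k$.*
* **(II)** *If $\ell=1$:* $W(H,K\setminus H)$, *where $H\ne K$.*
* **(III)** *If $r=s-2$:* $\langle1\mid H,\ K\setminus H,\ K^{[N-2]},\ K\setminus H,\ H\rangle$, *where $H=K$ is allowed.*
* **(IV)** *If $r=s-1$ and $\ell=1$:* $\langle1\mid H,\ K\setminus P,\ K^{[N-2]},\ K\setminus H,\ P\rangle$, *where $\emptyset\ne P=P+H$ and $0\notin kP$.*
* **(V)** *If $r=s-1$ and $\ell\ge2$:* $\langle1\mid H,\ K\setminus(H+\ell y),\ K^{[N-2]},\ K\setminus(H-(\ell-1)y),\ H+y\rangle$, *where $y\in K\setminus H$.*

This contains the three classification theorems of [13] and solves Problem 3. It lowers the threshold on $p$ from quadratic in $s$ to $4s$, which is sharp (Section 7). Family (V) has no counterpart in [13].

**Theorem 2.** *Let $r=1$.*

* **(a)** *A set of size greater than $(N-1)q$ is free if and only if it is isomorphic to a subset of some $Q(N,j)$ with $1\le j\le s$, or of some $W(X,Y)$ with $X,Y\ne\emptyset$ and $kX\cap\ell Y=\emptyset$.*
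* **(b)** *The maximum size of a free set is $Nq$. Up to isomorphism, it is attained exactly by these cuboids and, if $\ell=1$, by the sets $W(H,K\setminus H)$ with $H\neq K$.*
* **(c)** *If $n\ge2$ and $\ell=1$, the largest nontrivial free sets have size $Nq-(k-1)$. Up to isomorphism, they are the sets $W(X,K\setminus kX)$ with $|X|=2$.*
* **(d)** *If $n\ge2$ and $\ell\ge2$, they have size $(N-1)q+\rho\,p^{n-2}$, where $\rho=2+\lfloor (p-2)/\ell\rfloor$. Up to isomorphism, they are the sets $W(X,Y)$ from (a) in which $X,Y$ are unions of cosets of one hyperplane of $K$ and $|X|+|Y|=\rho\, p^{n-2}$.*

Part (b) solves Problem 1. Parts (c) and (d) solve Problem 2: for $n\ge2$ the answer is exactly $\ell=1$.

Both theorems follow from a structure theorem, which also applies far below size $Nq$. With natural logarithms, put
$$D=\max\{10s/9,\ 3s/2-\log s-1\}.$$

**Theorem 3.** *Let $A$ be free, and put $\alpha=|A|/q$ and $b=\lceil\alpha\rceil$. Assume one of:*

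* **(H1)** $\alpha\ge p/D+2$;
* **(H2)** $\alpha\ge N$, *or $r=1$ and $\alpha>N-1$.*

*Then, after an automorphism, $A\subseteq[a,a+L]\times K$ for some $a$ and $L$ with*
$$(s-2)L+2b\le p .$$
*Moreover, $A\cup([a+L-b+1,\,a+b-1]\times K)$ is still free.*

So every inclusion-maximal free set in this range is a cuboid, apart from at most $1+(p-sb)/(s-2)$ layers at each end. The inequality is an equality for family (III). Theorem 3 is an analogue of Lev's theorem [9], improved in [3], that a large sum-free set $A\subseteq\mathbb F_p$ has a dilate inside $[|A|,p-|A|]$. We do not claim that $53$ or $D$ is optimal.

The idea of applying Kneser's theorem to the layers defined by a large Fourier coefficient comes from [4, 11, 13]. Section 4 uses Freiman's rectification method. The pairing argument in Section 5 is a weighted form of an idea from [9].

## 2. Tools

**Kneser's theorem** [5]. If $X_1,\dots,X_t$ are nonempty subsets of a finite abelian group and $\Gamma$ is the stabiliser of their sum, then
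$$|X_1+\dots+X_t|\ge\sum_i|X_i+\Gamma|-(t-1)|\Gamma|.$$

A sum that is not the whole group misses a $\Gamma$-coset. This gives the following statement, which is the Cauchy–Davenport theorem when $d=1$.

**(K)** If $s$ nonempty subsets of $\mathbb F_p^d$ have total size greater than $(1+\frac{s-2}p)p^d$, then their sum, with any choice of signs, is $\mathbb F_p^d$.

We also use the pigeonhole fact that $X\pm Y=K$ whenever $X,Y\subseteq K$ and $|X|+|Y|>q$.

For $Y\subseteq\mathbb F_p$, let $\operatorname{diam}Y+1$ be the least number of terms of an arithmetic progression containing $Y$. The theorems of Vosper [12], Hamidoune–Rødseth [7] and Hamidoune–Serra–Zémor [8] treat the cases $|X+Y|-|X|-|Y|=-1,0,1$ respectively. Together they give:

**(V)** Let $p\ge53$ and $X,Y\subseteq\mathbb F_p$. If $\min(|X|,|Y|)\ge4$, $\max(|X|,|Y|)\ge5$ and $|X+Y|\le p-5$, then
$$|X+Y|\ge|X|+\min(\operatorname{diam}Y,\ |Y|+2).$$

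**The $3k-4$ theorem** (Freiman, Lev–Smeliansky, Stanchescu, Bardaji–Grynkiewicz; see [5, Theorem 7.1]). Let $X,Y\subseteq\mathbb Z$ be finite and nonempty, with $|X|\le|Y|$ and $|X+Y|\le|Y|+2|X|-4$. Then $Y$ lies in a progression with at most $|X+Y|-|X|+1$ terms. Also, $X+Y$ contains a progression of the same difference with $|X|+|Y|-1$ terms.

**Freiman's lemma** [5, Lemma 19.1]. Suppose that $t$ points of the unit circle, with repetition allowed, have sum of modulus at least $\eta t$, where $\eta>0$. Then some half-open half-circle contains at least $(1+\eta)t/2$ of them.

## 3. A direction with few nonempty layers

In Sections 3–5, $A$ satisfies the hypotheses of Theorem 3. Put
$$\beta=\frac{p+s-2}{s},\qquad\tau=\frac\beta p,\qquad\eta=\Big(\frac{\alpha}{p-\alpha}\Big)^{1/(s-2)}.$$
By $(*)$, we have $s\tau<5/4$ and $\tau<0.3$.

Note that $s\le D\le\frac32(s-1)$. Under (H1) we have $\eta^{2-s}\le D-1\le2^{s-2}$, and hence
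$$\eta\ge\tfrac12,\qquad D\alpha\ge p+2s,\qquad\beta<\tfrac{3(s-1)}{2s}\alpha. \tag{1}$$
Under (H2), put $m=\lfloor(p-2)/s\rfloor$. Then
$$p\le s(m+1)+1,\qquad\alpha\ge m\ge\max(3,\ 52/s-1),\qquad\beta<\alpha+2. \tag{2}$$

Let $\widehat A(\chi)=\sum_{x\in A}\chi(x)$. Freeness gives $\sum_\chi\widehat A(\chi)^k\overline{\widehat A(\chi)}{}^{\ell}=0$. So, by Parseval's identity and as in [13],
$$|A|^s\le\max_{\chi\ne1}|\widehat A(\chi)|^{s-2}\,|A|\,(p^n-|A|).$$
Choose coordinates in which a maximising character is $(i,x)\mapsto\zeta^i$, where $\zeta=e^{2\pi\sqrt{-1}/p}$. Let $A_i=\{x\in K:(i,x)\in A\}$ and $f(i)=|A_i|/q$. Then
$$\sum_i f(i)=\alpha,\qquad\Big|\sum_i f(i)\zeta^i\Big|\ge\eta\alpha. \tag{3}$$

Put $M=\max f$, $S_t=\{i:f(i)>t\}$ and $g(t)=|S_t|$. Let $S=S_0$ be the *support* of $A$. The function $g$ is nonincreasing, and $\int_0^\infty g=\alpha$. Moreover,
$$t_1,\dots,t_s\in[0,M),\quad\sum_j t_j\ge s\tau\quad\Longrightarrow\quad\sum_j g(t_j)\le s\beta. \tag{4}$$
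Otherwise (K) in $\mathbb F_p$ gives $i_j\in S_{t_j}$ with $i_1+\dots+i_k=i_{k+1}+\dots+i_s$. Since $\sum f(i_j)>s\tau$, (K) in $K$ lifts this to a solution in $A$.

**Lemma 4.** $M>2\tau$.

*Proof.* Suppose that $M\le2\tau$, and let $E=\sum_i(f(i)-\tau)_+=\int_\tau^{2\tau}g$.

For $0\le t\le\tau$, put $t'=\tau+(\tau-t)/(s-1)$. Then $g(t)+(s-1)g(t')\le s\beta$. This follows from (4) if $t'<M$, and from $g(t)\le p$ otherwise. Since $t'\le2\tau-t$, integrating over $t$ gives
$$(\alpha-E)+(s-1)E\le s\beta\tau=\beta+(s-2)\tau .$$
Therefore
$$E\le\frac{\beta-\alpha}{s-2}+\tau. \tag{5}$$

The function $u=(\tau-f)_+$ has sum $E+\beta-\alpha$ and takes values in $[0,\tau]$. Parseval's identity for $u-\tau/2$ gives $2|\sum u(i)\zeta^i|^2\le\beta^2/4$. As $f=\tau+(f-\tau)_+-u$, it follows from (3) that
$$\eta\alpha\le E+\min\big(E+\beta-\alpha,\ \beta/\sqrt8\big). \tag{6}$$
The first bound in (6), together with (5), yields
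$$\big(s+(s-2)\eta\big)\alpha\le s\beta+2(s-2)\tau<p+s+1 .$$

Under (H1), the left side is at least $D\alpha\ge p+2s$ by (1), a contradiction.

Under (H2) we obtain $(s-2)\eta m<2s+2$, whereas
$$\eta^{2-s}\le s-1+\frac{s+1}m\le\frac{4s-2}3 .$$
There are three cases.

* For $s=4,5,6,7$ we have $m\ge12,10,8,7$ respectively, and $\eta\ge1/2$. So $(s-2)\eta m\ge12,15,16,17.5$ respectively. Each exceeds $2s+2$.
* Let $s\ge8$ and $m\ge4$. Then $(4s-2)/3\le(3/2)^{s-2}$, so $\eta\ge2/3$. Also $m\ge3(s+1)/(s-2)$, since $m\geq5$ when $s\le10$. Hence $(s-2)\eta m\ge2s+2$.
* Let $m=3$. Then $p=4s+1$, $s\ge13$ and $\beta<5$. Since $(4s-2)/3\le(4/3)^{s-2}$, we have $\eta\alpha\ge9/4$. But (5) and the second bound in (6) give $\eta\alpha<\frac2{11}+\frac5{53}+\frac5{\sqrt8}<2.05$.

Each case is contradictory. ∎

**Lemma 5.** *We have $|S|<2\alpha$. Under (H1), $|S|<\frac74\alpha$.*

*Proof.* There are $s$ random variables, each uniform on $[0,1]$, whose sum is always $s/2$. To build them, take $x$ uniform and use pairs $x,\ 1-x$. If $s$ is odd, also use one triple $x,\ \{x+\frac12\},\ 1-\{2x\}$, where braces denote fractional parts.

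Multiply these variables by $2\tau<M$ and take expectations in (4). This shows that the average of $g$ on $[0,2\tau]$ is at most $\beta$. Since $g$ is nonincreasing, the same holds on $[0,3/5]$. With $T=S_{3/5}$ we get $\alpha\le\frac35\beta+\frac25|T|$, that is,
$$|T|\ge\beta-\tfrac52(\beta-\alpha).$$
This is positive, because $\beta<\frac53\alpha$ by (1) or (2).

For $i,j\in T$ we have $A_i+A_j=K$. Hence $0\notin T+T+(k-2)S-\ell S$. By (K), $2|T|+(s-2)|S|\le s\beta$, and so
$$|S|\le\beta+\frac{5(\beta-\alpha)}{s-2}.$$

Under (H1), this and (1) give $|S|/\alpha<1+\frac{s^2-9}{2s(s-2)}\le\frac74$.

Under (H2), it gives $|S|<\alpha+2+\frac{10}{s-2}\le\alpha+m\le2\alpha$. Here we used that $m\ge8$ for $s\le6$, that $m\ge4$ for $s\le12$, and that $m\ge3$ always. ∎

**Lemma 6.** *Let $S'\subseteq S$ and $\gamma=\sum_{i\in S'}f(i)$, and suppose that $|S'|<2\gamma$. Then there are sets $\emptyset\ne V\subseteq U\subseteq S'$ with*
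$$|U|+|V|\ge2\gamma,\qquad0\notin U+V+(k-2)S-\ell S .$$

*Proof.* We have $\int_0^{1/2}\big(|S'\cap S_t|+|S'\cap S_{1-t}|\big)\,dt=\gamma$. Choose $t$ at which the integrand is at least $2\gamma$, and take $U=S'\cap S_t$ and $V=S'\cap S_{1-t}$. The set $V$ is nonempty because $|U|<2\gamma$. For $i\in U$ and $j\in V$ we have $f(i)+f(j)>1$, so $A_i+A_j=K$. Freeness of $A$ gives the last assertion. ∎

## 4. The support lies in a short progression

**Proposition 7.** *Let $L=\operatorname{diam}S$. Then either $2(L+1)<3b$, or $\alpha=N=4$ and $L=5$.*

### Proof under (H2)

Apply Lemma 6 with $S'=S$. Then $|U|+|V|\ge2N$ if $r\ge2$, and $|U|+|V|\ge2N-1$ if $r=1$. In particular, $|S|\ge|U|\ge N\geq 4$.

Starting from $Z_0=V$, add the $s-2$ summands $\pm S$ one at a time, obtaining $Z_1,\dots,Z_{s-2}$. The last set misses $-U$. So the increments $\delta_j=|Z_j|-|Z_{j-1}|$ satisfy
$$\sum_{j=1}^{s-2}(\delta_j-N)\le r+2N-|U|-|V|\le\max(r,2)\le s-1. \tag{7}$$
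By Cauchy–Davenport, $\delta_j\ge|S|-1\ge N-1$. Thus (7) gives $|S|\le N+2$, and so $|V|\ge N-3$. Also $|Z_1|\ge2N-2\ge6$ and $|Z_{s-3}|\le p-|U|-(|S|-1)\le p-7$.

Hence the inverse theorem (V) applies at every step, except possibly the first when $N\le6$ and the last when $N=4$. Let $\nu$ be the number of exceptional steps. Since $s>53/(N+1)$, one of the following holds:

* $N\ge7$ and $\nu=0$;
* $N\in\{5,6\}$, $\nu\le1$ and $s\ge8$;
* $N=4$, $\nu\le2$ and $s\ge11$.

If $L\ge N+2$, then (7) gives $2(s-2)-3\nu\le s-1$, that is, $s\le3+3\nu$. This fails in all three cases, so $L\le N+1$.

As $b\ge N$, we get $2(L+1)<3b$ unless $b=N=4$ and $L=5$. In that case the left side of (7) is at least $s-2-2\nu>2$. So $r\ge2$, and therefore $\alpha=4$. ∎

### Proof under (H1)

Put $h=\lfloor s/2\rfloor$. We first prove a lemma in $\mathbb F_p$.

**Lemma 8.** *Let $\emptyset\ne V\subseteq U\subseteq R\subseteq\mathbb F_p$, with $\operatorname{diam}R<p/2$. Suppose that*
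$$0\notin U+V+(k-2)R-\ell R,\qquad|U|+|V|\ge2\gamma,\qquad\gamma\ge\frac p{s+h}+\frac32 .$$
*Then:*

1. $h\operatorname{diam}R+(s-h)(\gamma-1)\le p-2$;
2. $(s-4)\operatorname{diam}R+4(\gamma-1)\le p-2$;
3. *after omitting a suitable summand $\pm R$, the sum of the other $s-1$ summands contains a progression with more than $(s-1)(\gamma-1)$ terms.*

*Proof.* Pair each of $U,V$ with a summand $\pm R$. Pair the other summands with one another, leaving one over if $s$ is odd. Up to sign, each of the $h$ pairs has sum $X\pm R$ with $X\in\{U,V,R\}$. Note that $|R|\geq\gamma$ and $|X|+|R|\ge2\gamma$.

Choose the pair that minimises $\Lambda=|X\pm R|-|X|$. Apply Cauchy–Davenport to the pair sums and any leftover summand. This gives
$$h\Lambda+(s-h)(\gamma-1)\le p-2. \tag{8}$$
Since $(s+h)\gamma\ge p+s+2h$, it follows that $\Lambda<2\gamma-3$. Hence $|X\pm R|\le|R|+2|X|-4$.

As $\operatorname{diam}R<p/2$, the sets $X\subseteq R$ lift to $\mathbb Z$ without changing $|X\pm R|$. Apply the $3k-4$ theorem and dilate. Then $R$ lies in an interval $[a,a+L_0]$ with both ends in $R$, where $\operatorname{diam}R\le L_0\le\Lambda$. Moreover, $X\pm R$ contains an interval with $|X|+|R|-1>L_0$ terms. Part 1 now follows from (8).

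Add the other summands to this interval one at a time. The result remains an interval, and it is never all of $\mathbb F_p$. A summand $\pm R$ lengthens it by $L_0\ge|R|-1$. The summands $U$ and $V$ lengthen it by at least $|U|-1$ and $|V|-1$.

Adding all the summands gives at least $1+4(\gamma-1)+(s-4)L_0$ terms, which proves part 2. Omitting one copy of $\pm R$ outside the chosen pair gives at least $1+(s-1)(\gamma-1)$ terms, which proves part 3. ∎

Next we check that
$$(s+h)\frac{1+\eta}2\ge D. \tag{9}$$
Recall that $\eta^{2-s}\le D-1$ and $s+h\ge(3s-1)/2$.

* If $s=4$, then (9) follows from $\eta\ge1/2$.
* If $s\ge5$ and $D=10s/9$, then $D-1\le(5/3)^{s-2}$, so $\eta\ge3/5$. The left side of (9) is at least $(6s-2)/5\ge D$.
* Otherwise $s\ge7$, and $\eta\ge1-\frac{\log(3s/2)}{s-2}$. Since $3s-1\le4(s-2)$, the left side is at least $\frac{3s-1}2-\log\frac{3s}2\ge D$.

By (3) and Freiman's lemma, there is $S'\subseteq S$ with $\operatorname{diam}S'<p/2$ and
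$$\gamma:=\sum_{i\in S'}f(i)\ge\frac{1+\eta}2\,\alpha .$$
By (1) and (9), $\gamma\ge\frac34\alpha$ and $\gamma\ge\frac p{s+h}+\frac32$. By Lemma 5,
$$|S'|\le|S|-(\alpha-\gamma)<\tfrac34\alpha+\gamma\le2\gamma .$$

So we may apply Lemma 6, and then Lemma 8 with $R=S'$. Part 3 gives a progression $J$ with $|J|>\frac{s-1}{s+h}p\ge p/2$. By Lemma 6, $0\notin J+S$ or $0\notin J-S$. The complement of $J$ is a progression, so $\operatorname{diam}S<p/2$.

Now apply Lemmas 6 and 8 again, this time with $S'=R=S$ and $\gamma=\alpha$. If $L+1\ge\frac32\alpha$, parts 1 and 2 give
$$\max\big(s+\tfrac h2,\ \tfrac32s-2\big)\,\alpha\le p+s-2 .$$
The maximum is at least $D$, so this contradicts (1). Hence $2(L+1)<3\alpha\le3b$. ∎

## 5. Critical values and the proof of Theorem 3

Consider any set $\langle c\mid X_0,\dots,X_L\rangle$, and put $Y_j=X_{L-j}$. Call an integer $z\in[0,sL]$ *critical* if $z\equiv c\pmod p$. In $\mathbb F_p$ we have
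$$\sum_{t=1}^k(a+i_t)-\sum_{t=1}^\ell(a+L-j_t)=\sum_t i_t+\sum_t j_t-c .$$
So the set is free if and only if
$$(X_{i_1}+\dots+X_{i_k})\cap(Y_{j_1}+\dots+Y_{j_\ell})=\emptyset\quad\text{whenever }\sum_t i_t+\sum_t j_t\text{ is critical}. \tag{10}$$
The reflection $(i,x)\mapsto(-i,x)$ exchanges $X_i$ with $Y_i$ and replaces $c$ by $sL-c$.

After dilating the first coordinate, write $A=\langle c\mid X_0,\dots,X_L\rangle$, where $L=\operatorname{diam}S$ and $X_0,Y_0\ne\emptyset$. Clearly $b\le L+1$.

**Lemma 9.** *Every critical value $z$ of $A$ satisfies $\min(z,\,sL-z)\le L-b$.*

*Proof.* We claim that for every integer $d$ with $0\le d<b$ there is an $i\in[0,L-d]$ with $|X_i|+|X_{i+d}|>q$. The case $d=0$ follows from the case $d=1$.

Suppose that the claim fails for some $d\ge1$. Let $t_1,\dots,t_d$ be the sizes of the residue classes modulo $d$ in $[0,L]$. Pairing consecutive members of each class gives $b\le\sum_j\lceil t_j/2\rceil$.

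If $2d\ge L+1$, then every $t_j\le2$, so $b\le d$, which is false. So $2d<L+1$ and every $t_j\ge2$. Then $\lceil t_j/2\rceil\le2t_j/3$, and so $3b\le2(L+1)$. Proposition 7 now gives $\alpha=N=4$ and $L=5$. This forces $d=2$, and the layers must be $K,K,\emptyset,\emptyset,K,K$. But then $kS-\ell S$ is a translate of the $s$-fold sumset of $\{0,1,4,5\}$, which is $[0,5s]$. As $p<5s$, this contradicts freeness. The claim follows.

Thus, whenever $|d|<b$, there are indices $i_1,j_1$ with $i_1+j_1=L+d$ and $X_{i_1}-Y_{j_1}=K$. Choose the other $s-2$ indices from $\{0,L\}$, where the layers are nonempty. By (10), no number $tL+d$ with $1\le t\le s-1$ and $|d|<b$ is critical. Proposition 7 implies $2b-1\ge L$, so these numbers fill the interval $[L-b+1,\ (s-1)L+b-1]$. ∎

*Proof of Theorem 3.* The interval just found has $(s-2)L+2b-1$ elements and misses a residue class modulo $p$. Hence $(s-2)L+2b\le p$.

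By Lemma 9, the indices in any instance of (10) are either all at most $L-b$ or all at least $b$. So no layer $X_i$ with $L-b<i<b$ occurs in (10). All these layers may therefore be replaced by $K$. ∎

## 6. The classification

By (10), $Q(t,j)$ is free exactly when $j\in[1,\ p-1-s(t-1)]$ modulo $p$. This range is $[1,r-1]$ for $t=N+1$, and $[1,s+r-1]$ for $t=N$. Likewise, $W(X,Y)$ is free exactly when $kX\cap\ell Y=\emptyset$.

Let $A$ be a free set satisfying (H2), written as in Section 5. Then $b\ge N$, $L\ge b-1$ and
$$(s-2)(L-N)+2(b-N)\le r\le s-1 .$$
Together with Lemma 9, this leaves three cases.

* **Case A: $L=b-1$, with $b=N$, or with $b=N+1$ and $r\ge2$.** There is no critical value, so $A$ lies in a free cuboid with $b$ layers.
* **Case B: $L=b=N$.** Only $0$ and $sL$ can be critical. If neither is, then $A$ lies in a free cuboid with $N+1$ layers, and $r\ge2$. Otherwise, after a reflection, $A$ lies in the free set $W(X_0,Y_0)$.
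* **Case C: $b=N$, $L=N+1$ and $r\in\{s-2,s-1\}$.** Only $0$, $1$, $sL-1$ and $sL$ can be critical.

In particular, the maximum size is $Nq$ if $r=1$. If $r\ge2$, it is $(N+1)q$ and is attained only by cuboids.

We use three elementary observations.

* A nonempty set $X$ with $|tX|=|X|$ for some $t\ge2$ is a coset of a subspace.
* If $c\in\{0,1\}$ and $L\in\{N,N+1\}$, then $0<\ell L-c<p$, so $a\ne0$. A shear $(i,x)\mapsto(i,x+iv)$ can therefore translate $X_0$ by any vector.
* If a set has a layer equal to $K$, and a linear functional does not map the set onto $\mathbb F_p$, then the functional vanishes on $K$.

**Lemma 10.** *Let $X,Y\subseteq K$ be nonempty, with $kX\cap\ell Y=\emptyset$ and $|X|+|Y|\ge q$. Then $\ell=1$, $X$ is a coset of a proper subspace $H$, and $W(X,Y)$ is isomorphic to $W(H,K\setminus H)$.*

*Proof.* We have $q\ge|kX|+|\ell Y|\ge|X|+|Y|\ge q$. So $X$ is a coset of a proper subspace. If $\ell\ge2$, then so is $Y$, and $|X|+|Y|\le2q/p<q$, a contradiction. Hence $\ell=1$ and $Y=K\setminus kX$. A shear finishes the proof. ∎

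### Proof of Theorem 1

Let $A$ be nontrivial with $|A|\ge Nq$. The three cases show that $|A|=Nq$. In Case A, $A$ is a cuboid $Q(N,j)$, and we determine the possible $j$ below. In Case B, Lemma 10 gives type (II).

**Case C.** If $r=s-2$, then $sL=p+2$, so the critical values must be $1$ and $sL-1$. If $r=s-1$, then $sL=p+1$, and after a reflection the critical values are $1$ and $sL$. In both cases $c=1$.

By (10), freeness is equivalent to the conditions
$$\big((k-1)X_0+X_1\big)\cap\ell Y_0=\emptyset,\qquad kX_0\cap\big((\ell-1)Y_0+Y_1\big)=\emptyset, \tag{11}$$
together with
$$\begin{cases}\text{(11) with $X$ and $Y$ exchanged}&\text{if }r=s-2,\\ kY_0\cap\ell X_0=\emptyset&\text{if }r=s-1.\end{cases} \tag{12}$$
From (11) we get $|X_1|+|Y_0|\le q$ and $|X_0|+|Y_1|\le q$. Since $|A|=Nq$, both are equalities, and the other $N-2$ layers equal $K$.

Suppose first that $X_0=K$. Then (11) gives $X_1=Y_1=\emptyset$, so $Y_0=K$. Now (12) forces $r=s-2$, and $A$ is of type (III) with $H=K$.

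Suppose instead that $X_0\neq K$, so that $Y_1\ne\emptyset$. The second condition in (11) gives $|kX_0|=|X_0|$. After a shear, $X_0=H$ is a proper subspace. Comparing sizes gives
$$(\ell-1)Y_0+Y_1=K\setminus H,$$
and $Y_1$ is a translate of $K\setminus H$.

By the first condition in (11), $X_1$ misses $\ell Y_0+H$. Since $|X_1|=q-|Y_0|$, we obtain
$$Y_0=Y_0+H,\qquad X_1=K\setminus\ell Y_0 .$$
If $\ell=1$ and $r=s-1$, then (12) says that $0\notin kY_0$. This is type (IV).

In the remaining cases $|Y_0+Y_1|=|Y_1|$. For $\ell\ge2$ this follows from $(\ell-1)Y_0+Y_1=K\setminus H$. For $r=s-2$ it follows from (12), which says that $(k-1)Y_0+Y_1$ misses $H$. The stabiliser of $Y_1$ is $H$, so for some $y\in K$,
$$Y_0=H+y,\qquad X_1=K\setminus(H+\ell y),\qquad Y_1=K\setminus(H-(\ell-1)y).$$

* If $r=s-1$, then (12) says that $y\notin H$. This is type (V).
* If $r=s-2$, then $(k-1)Y_0+Y_1=K\setminus(H+(k-\ell)y)$ misses $H$, so $y\in H$. This is type (III).

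**The converse, and the range of $j$.** All the listed sets have size $Nq$. Types (I) and (II) are free by the first paragraph of this section. Types (III)–(V) are free because they satisfy (11) and (12).

Each listed set has a full layer. So if it is trivial, some nonzero dilate $\lambda\cdot S$ of its support lies in a free interval $J$ with $N+1$ terms. This is impossible for (II), (IV), (V), and for (III) with $H\ne K$, because their supports are not free.

It remains to consider the free cuboids $Q(N,j)$, and (III) with $H=K$. Here $S$ contains two consecutive residues, so we may take $|\lambda|\le N$. Successive elements of $S$ differ by $1$ or $2$. As $3N<p$, their images in $J$ differ by exactly $\lambda$ or $2\lambda$ as integers. Hence $|\lambda|L\le N$. This is impossible for (III), where $L=N+1$.

For $Q(N,j)$ it gives $\lambda=\pm1$. So $Q(N,j)$ is trivial exactly when one of its one-layer extensions, $Q(N+1,j-k)$ or $Q(N+1,j-\ell)$, is free. The nontrivial values are therefore
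$$j\in[1,\ell]\cup[\ell+r,k]\cup[k+r,s+r-1],$$
where the middle range may be empty. Reflection sends $j$ to $s+r-j$, so it exchanges the first and third ranges. This gives type (I). ∎

### Proof of Theorem 2

Case C does not occur when $r=1$. So Cases A and B give (a), and Lemma 10 gives (b).

Now let $n\ge2$. Suppose that a set $W(X,Y)$ from (a) lies in a free set $B$ of maximum size. By (b), some nonzero linear functional takes at most $N+1$ values on $B$, and this functional vanishes on $K$. Hence $B=W(X',Y')$, with $X\subseteq X'$, $Y\subseteq Y'$ and $|X'|+|Y'|=q$. By Lemma 10,
$$W(X,Y)\text{ trivial}\ \Longrightarrow\ \ell=1\text{ and }X\text{ lies in a coset of size at most }q-|Y|. \tag{13}$$

**(c)** By (a), a nontrivial free set $A$ with $|A|>(N-1)q$ lies, up to isomorphism, in some $W(X,K\setminus kX)$ with $\emptyset\neq kX\ne K$. Let $H$ be the stabiliser of $kX$. We may replace $X$ by $X+H$. Then $X$ is not a single $H$-coset, since $A$ is nontrivial. Kneser's theorem gives
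$$Nq-|A|\ge|kX|-|X|\ge(k-1)(|X|-|H|)\ge k-1 .$$
Equality forces $H=\{0\}$, $|X|=2$ and $A=W(X,K\setminus kX)$.

Conversely, if $|X|=2$, then $|kX|=k+1<p$. So $W(X,K\setminus kX)$ has size $Nq-(k-1)$, and it is nontrivial by (13).

**(d)** By (13), every $W(X,Y)$ from (a) is nontrivial. So we must maximise $|X|+|Y|$.

Let $H$ be the stabiliser of $kX-\ell Y$, a set that misses $0$. Let $I\ge p$ be the index of $H$ in $K$. Suppose that $X$ and $Y$ meet $x+1$ and $y+1$ cosets of $H$ respectively. Kneser's theorem gives $kx+\ell y\le I-2$. Hence
$$\frac{|X|+|Y|}q\le\frac{2+\lfloor(I-2)/\ell\rfloor}{I}.$$
For $I=p$ the right side is $\rho/p\ge\frac1\ell+(1-\frac1\ell)\frac1p$. For $I\ge p^2$ it is at most $\frac1\ell+(1-\frac1\ell)\frac2{p^2}$, which is strictly smaller. This proves the upper bound and the description of equality.

To attain the bound, take $X$ and $Y$ to be the preimages of $\{0\}$ and $\ell^{-1}+[0,\rho-2]$ under a nonzero linear functional on $K$. Then $kX$ maps to $0$, and $\ell Y$ maps into $[1,p-1]$. ∎

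## 7. The condition $p>4s$ is sharp

Let $\ell=1$, and let $p=4s-1\ge19$ be prime. Then $N=3$ and $r=s-1$. Consider
$$A=\langle2\mid K,\emptyset,\emptyset,K,K\rangle ,$$
which has size $Nq$. Since $sL=p+1$, the only critical value is $2$. It is not a sum of $k$ elements of $\{0,3,4\}$ and one element of $\{0,1,4\}$. So $A$ is free by (10).

No nonzero dilate $\lambda\cdot\{0,3,4\}$ lies in an interval with four terms. Otherwise both $\lambda$ and $4\lambda$ would be congruent to nonzero elements of $[-3,3]$, which is impossible for $p\ge19$. The free sets of maximum size are cuboids with four layers [13]. So $A$ is nontrivial, and it is not of type (I).

Finally, $A$ is a union of parallel hyperplanes, whereas sets of types (II) and (IV) are not. Thus the classification in Theorem 1 fails for each of the infinitely many primes $p=4s-1\geq19$ when $\ell=1$.
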